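\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,left=1in,right=1in,top=1.25in,bottom=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cmax}{c_{\max}}
\newcommand{\amax}{a_{\max}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\emin}{e_{\min}}

\begin{document}
\title[]{A short proof of the local approximation of a metapopulation's equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT.
Barbour, McVinish and Pollett showed that, in a metapopulation with many randomly placed patches and a slowly varying landscape, the equilibrium occupation probability of each patch away from the boundary is close to that given by Levins's model with the local parameters. We give a short, elementary proof of their upper and lower bounds. Both follow from one comparison lemma for the finite system and Bernstein's inequality. The boundary layer, which accounts for most of the original argument, is handled by a paraboloid and an inequality for symmetric random variables. Our hypotheses are weaker and our exceptional probabilities smaller. We also confirm their expectation that, if no location is viable, extinction is with high probability the only equilibrium.

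\bigskip

\section{Introduction}

Levins's model \cite{Levins} describes a metapopulation by the fraction of its patches that are occupied, and it is natural to ask how well it does when the patches have positions. Ovaskainen and Cornell \cite{OC} study this question for infinite stationary patch networks, by means of expansions for long range dispersal. Barbour, McVinish and Pollett \cite{BMP} treat finitely many patches, scattered at random in a non-uniform landscape. Their main results, Theorems 3.1 and~3.2 of \cite{BMP}, enclose the equilibrium between two explicit perturbations of the local Levins equilibrium, except on an event whose probability is explicitly bounded. We know of no other proof of these results. Related limit theorems for nonlocal Fisher--KPP equations, in which there are no random patches, are given by Berestycki, Coville and Vo \cite{BCV} and by Brasseur \cite{Brasseur}. The latter uses compactly supported subsolutions that are subharmonic near the edge of their support.

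The proof in \cite{BMP} is long. Its upper bound uses the connectivity of a random geometric graph and a trichotomy for monotone dynamical systems. Its lower bound passes through the fixed point of an integral operator, obtained from Schauder's theorem. That fixed point is compared with a cone in three separate zones, the outermost requiring estimates over the intersection of two balls. It is then bounded away from zero, so that it can be compared with the equilibrium of the finite system.

In this paper, we prove both theorems without these steps. We compare the finite system directly with explicit functions, and for the lower bound we replace the cone by a paraboloid. The value of a paraboloid at the end of a symmetric random step is its initial value~$s$, plus a symmetric variable~$Y$, minus a small quadratic term. All that we need to know about the boundary layer is then contained in the inequality
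\begin{equation}\label{key}
   \ex (s+Y)^+ \ \ge\ s \vee \ex Y^+, \qquad s\ge0,
\end{equation}
which holds because $(s+Y)^+\ge s+Y$ and $(s+Y)^+\ge Y^+$. The first term on the right says that the truncated paraboloid almost reproduces itself. The second says that, even at the edge of its support, it generates enough colonization pressure to outweigh the sampling error.

From \cite{BMP} we retain the form of the bounds, the plan of combining monotonicity with Bernstein's inequality, the use of the radial symmetry of the kernel, and the constants $c_\Theta$ and~$C_3$ below. The ratio argument in Lemma~\ref{lem:comp} is the classical one for concave monotone maps; see Krasnosel'skii \cite{Kras}. Paraboloids are standard barriers in elliptic theory, and barriers are combined with a maximum principle on random geometric graphs by Garc\'ia Trillos and Murray \cite{GM}. The only result that we quote without proof is Bernstein's inequality.

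\section{The equilibrium of a metapopulation}

There are $n\ge2$ patches, at positions $z_1,\ldots,z_n$ in a compact set $\Omega\subset\re^d$ of volume~$A$. If they are occupied with probabilities $p\in[0,1]^n$, the colonization pressure on patch~$i$ is
\[
   S_i(p) := \frac{A}{n-1}\sum_{j\ne i} a(z_j)c(z_i,z_j;r)p_j,
   \qquad c(z,y;r) := r^{-d}c_z(\|z-y\|/r).
\]
Patch~$i$ is colonized at rate $f(S_i(p))$, and its population dies out at rate~$e(z_i)$. An equilibrium of the deterministic model, in continuous or in discrete time \cite{HG,OH}, is a solution of
\begin{equation}\label{equil}
   (1-p_i)f(S_i(p)) = e(z_i)p_i, \qquad 1\le i\le n.
\end{equation}
The connection with the stochastic models is made in \cite{BMP15}. Writing
\[
   \rho(z) := \int_\Omega a(y)c(z,y;r)\sigma(y)\,dy,
\]
we work under the following assumptions, which are implied by those of~\cite{BMP}.
\begin{itemize}
\item[(A)] Locations: The $z_i$ are independent, each with density $\sigma/A$ on~$\Omega$.
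\item[(B)] Kernel: $c_z(\lambda)$ is jointly measurable and non-negative, and vanishes for $\lambda>1$.
\item[(C)] Smoothness: $e,a,\sigma$ and~$\rho$ are Lipschitz on~$\Omega$, with constants $L_e,L_a,L_\sigma$ and~$L_\rho$.
\item[(D)] Bounds: $e\ge\emin>0$, $0\le a\le\amax$, $\sigma\le\smax$ and $c_z\le\cmax$, where $\amax,\smax$ and $\cmax$ are positive and finite.
\item[(E)] Concavity: $f$ is increasing and concave on $[0,\infty)$, with $f(0)=0$ and with $L_f:=f'(0)\in(0,\infty)$.
\end{itemize}
By Assumption~E, $f$ is $L_f$-Lipschitz and $f(s)/s$ is non-increasing.

The equilibria are the fixed points of the continuous, order preserving map $E_n$ of $[0,1]^n$ into itself given by
\[
   E_n(p)_i := \frac{f(S_i(p))}{e(z_i)+f(S_i(p))}.
\]
The iterates $E_n^k(\one)$ of $\one:=(1,\ldots,1)$ decrease to a fixed point~$p^*$. If $u\le E_n(u)$, then $u\le E_n^k(\one)$ for all~$k$, by induction, and so
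\begin{equation}\label{sub}
   u\le E_n(u) \quad\Longrightarrow\quad u\le p^*.
\end{equation}
In particular, $p^*$ is the largest equilibrium. It is this vector that is to be approximated.

Let $B_x(t)$ be the closed ball with centre~$x$ and radius~$t$, and let $v_d$ be the volume of the unit ball in~$\re^d$, with $v_0=1$. We use the notation
\begin{gather*}
   \rmax := \amax\cmax\smax v_d, \qquad \rho_0 := \frac{\emin}{L_f}, \qquad
   K := \frac{\rmax}{\rho_0}, \qquad L := \frac{2L_fL_\rho+L_e}{\emin},\\
   N := \frac{(n-1)\smax v_dr^d}{A}, \qquad \eps(s) := \exp\Bigl(-\frac{Ns^2}{3K^2}\Bigr).
\end{gather*}
Thus $\rho\le\rmax$, and $N$ bounds the expected number of other patches within distance~$r$ of a given patch.

\section{Approximation of the equilibrium}\label{sec:results}

Assumptions A--E are in force throughout. For $\gamma>0$, let $q_\gamma(z)$ be the largest solution in $[0,1]$ of
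\begin{equation}\label{qdef}
   (1-s)f(s\rho(z)) = \gamma e(z)s.
\end{equation}
Then $q_1(z)$ is the Levins equilibrium for the parameters at~$z$. For a closed set $\Theta\subset\Omega$, put $\eta_\Theta:=\min_{z\in\Theta}q_1(z)$.

\begin{theorem}[Upper bound]\label{thm:UB}
{\rm(i)} Suppose that $K\ge1/2$, that $\alpha_1,\alpha_2\in[1/2,1)$, and that
\begin{equation}\label{U}
   2KLr \le (1-\alpha_1)\{\eta_\Omega\vee(1-\alpha_2)\}.
\end{equation}
Then
\[
   \pr\bigl(p_i^*\le q_{\alpha_1}(z_i)\vee(1-\alpha_2)\text{ for all }i\bigr)
      \ \ge\ 1-n\,\eps\bigl((1-\alpha_1)/4\bigr).
\]
{\rm(ii)} Suppose that $\delta:=\min_{z\in\Omega}\{e(z)-L_f\rho(z)\}/\emin>0$. Then
\[
   \pr(p^*=0)\ \ge\ 1-n\,\eps(K\wedge\delta).
\]
\end{theorem}

Part~(ii) applies whenever $L_f\max_z\rho(z)/e(z)<1$. This is the condition for extinction that is suggested, but not proved, after Theorem~3.1 of~\cite{BMP}.

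For the lower bound, fix a ball $\Theta:=B_x(t)\subset\Omega$, and define
\[
   c_\Theta := \inf_{z\in\Theta}\int_0^1 c_z(\lambda)\lambda^d\,d\lambda, \qquad
   \kappa := \frac{c_\Theta}{2\cmax}\le\frac14, \qquad
   C_3 := v_d\cmax(\amax L_\sigma+\smax L_a).
\]

\begin{theorem}[Lower bound]\label{thm:LB}
Suppose that $\eta:=\eta_\Theta>0$, that $1<\beta<\beta'\le1+\eta/2$, and that $m>0$. Assume that
\begin{align}
   Lr\ \le\ 2mr\ &\le\ \frac{\eta(\beta'-\beta)}{2K}, \label{L1}\\
   (C_3+\rmax/t)\,r\ &\le\ \kappa\eta\rho_0/8. \label{L2}
\end{align}
Then
\[
   \pr\bigl(p_i^*\ge q_{\beta'}(z_i)\wedge m(t-\|z_i-x\|)\text{ for all }z_i\in\Theta\bigr)
      \ \ge\ 1-n\,\eps\bigl((\beta-1)\wedge(\kappa\eta/8)\bigr).
\]
\end{theorem}

Together, the theorems give the local approximation.

\begin{corollary}\label{cor}
Suppose that the conditions of Theorems \ref{thm:UB}(i) and~\ref{thm:LB} hold, with $1-\alpha_2\le\eta$. Then, with probability at least
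$1-n\,\eps((1-\alpha_1)/4)-n\,\eps((\beta-1)\wedge(\kappa\eta/8))$,
\[
   |p_i^*-q_1(z_i)| \le \frac{\beta'-\alpha_1}{\alpha_1}
   \qquad\text{for all $i$ such that } \|z_i-x\|\le t-m^{-1}.
\]
\end{corollary}

We now check that these statements contain those of \cite{BMP}, constants included; the numbering is that of the arXiv version. In terms of the constants $L_q$ and $C_2=\{3\cmax^2\smax v_d\}^{-1}$ used there,
\[
   L_q=\sqrt d\,L\ge L, \qquad
   \eps(s)=\exp\Bigl(-C_2\,\frac{(n-1)r^d}{A}\,\frac{\emin^2s^2}{\amax^2L_f^2}\Bigr).
\]

Theorem~3.1 of \cite{BMP} assumes that $1/2<\alpha_2\le\alpha_1<1$ and that
\[
   2KL_qr\le(1-\alpha_1)\{\alpha_1\eta_\Omega\vee(1-\alpha_2)\},
\]
which implies~\eqref{U}. It also imposes a condition on the covering number of~$\Omega$. For $K>1/2$, it concerns the event in Theorem~\ref{thm:UB}(i), and its exceptional probability is $2n\eps((1-\alpha_1)/4)$ plus a term for connectivity. For $K\le1/2$, it concerns the event $\{p^*=0\}$, and its exceptional probability is $2n\eps(K/2)$ plus the same term. In this case $\delta\ge1-K\ge K$, so that Theorem~\ref{thm:UB}(ii) gives the smaller value~$n\eps(K)$.

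Theorem~3.2 of \cite{BMP} concerns the event in Theorem~\ref{thm:LB}, with
\[
   m=\frac{\eta(\beta'-\beta)}{4KK'r}, \qquad K':=\frac{\rmax(C_1\rmax+L_f)}{\emin},
\]
where $C_1>0$ is such that $f(s)\ge L_fs-C_1s^2$. Here $K'\ge K\ge1$, by~\eqref{viable} below. The theorem assumes the five inequalities displayed in Lemmas 7.3 and~7.4 of \cite{BMP}, of which we need only two. The first inequality of Lemma~7.4 reads $L_q\le m$, and so \eqref{L1} holds. The third inequality of Lemma~7.3 bounds $(C_3+\rmax/t)r$ by a minimum, one of whose terms is $\eta\emin c_\Theta/(16L_f\cmax)=\kappa\eta\rho_0/8$, and so \eqref{L2} holds. The exceptional probability in \cite{BMP} is $2n\eps(C_4\eta^2(\beta-1))$, where $C_4$, defined in their Lemma~7.3, is at most $\kappa/(64KK')$. This is larger than ours, because $\beta-1<\eta/2$ gives
\begin{equation}\label{gain}
   C_4\eta^2(\beta-1)\ \le\ \kappa(\beta-1)/4\ \le\ (\beta-1)\wedge(\kappa\eta/8).
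\end{equation}
The same comparisons show that Corollary~\ref{cor} implies Corollary~3.3 of~\cite{BMP}.

\section{Discussion}

In \cite{BMP}, the sampling error in the lower bound is compared everywhere with the smallest value of a fixed point, which is only shown to be at least $C_4\eta^2$. Here, it is compared with the local size of the barrier. As a result, for fixed $K$ and~$\kappa$, the second inequality in \eqref{gain} shows that it is enough for $N$ to be a large multiple of $(\beta-1)^{-2}\log n$, rather than of $\eta^{-4}(\beta-1)^{-2}\log n$. The proof also makes no use of the connectedness of~$\Omega$, of positive lower bounds for $a$ and~$\sigma$, or of the constant~$C_1$.

If the kernel does not depend on~$z$, then $\rho$ typically drops by a fixed fraction within distance~$r$ of~$\partial\Omega$, so that $rL_\rho$ is not small. Our proofs accommodate this. In Theorem~\ref{thm:LB}, $L$ may be computed from the Lipschitz constants of $\rho$ and~$e$ on~$\Theta$ alone, as is also remarked in~\cite{BMP}. In Theorem~\ref{thm:UB}(i), $\rho$ may be replaced in the definitions of $q_\gamma$, $\eta_\Omega$ and~$L$ by any Lipschitz function $\tilde\rho$ with $\rho\le\tilde\rho\le\rmax$. Indeed, Lemmas \ref{lem:q} and~\ref{lem:comp} do not use the definition of~$\rho$, and \eqref{deg} remains true with $\tilde\rho$ in its place.

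\section{Appendix: Auxiliary results}

The first lemma contains all that we need about~$q_\gamma$. Its first part corresponds to Lemma~5.1 of~\cite{BMP}.

\begin{lemma}\label{lem:q}
Let $y,z\in\Omega$ and $\gamma,\gamma'>0$.

{\rm(i)} For $0<s\le1$, we have $s\le q_\gamma(z)$ if and only if $(1-s)f(s\rho(z))\ge\gamma e(z)s$.

{\rm(ii)} We have
\[
   q_\gamma(z)-q_{\gamma'}(y)\ \le\ \frac{1-q_\gamma(z)}{\gamma e(z)}
      \bigl\{|\gamma'e(y)-\gamma e(z)|+L_f|\rho(y)-\rho(z)|\bigr\}.
\]
\end{lemma}

\begin{proof}
The function $(1-s)f(s\rho(z))/s$ is continuous and non-increasing on $(0,1]$, and vanishes at~$1$. It equals $\gamma e(z)$ precisely at the positive solutions of~\eqref{qdef}. This gives~(i).

For (ii), write $q:=q_\gamma(z)<1$ and $q':=q_{\gamma'}(y)$, and suppose that $q'<q$, since otherwise there is nothing to prove. For $q'<s\le q$, part~(i) and Assumption~E give
\[
   \gamma'e(y)\ >\ (1-s)\frac{f(s\rho(y))}{s}\ \ge\ (1-s)\frac{f(q\rho(y))}{q}
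   \ \ge\ (1-s)\frac{\gamma e(z)}{1-q}-L_f|\rho(y)-\rho(z)|.
\]
Now let $s\downarrow q'$, and subtract $\gamma e(z)$ from both sides.
\end{proof}

Taking $\gamma'=\gamma$ in~(ii) shows that $q_\gamma$ is $L$-Lipschitz whenever $\gamma\ge1/2$. Taking $y=z$, and using (i) for the first inequality, shows that
\begin{equation}\label{qgamma}
   0\ \le\ q_\gamma(z)-q_{\gamma'}(z)\ \le\ (1-q_\gamma(z))\,\frac{\gamma'-\gamma}{\gamma},
   \qquad \gamma\le\gamma'.
\end{equation}

The next lemma is deterministic. It reduces both bounds to linear inequalities.

\begin{lemma}\label{lem:comp}
Let $u\in[0,1]^n$.

{\rm(i)} Let $0<\alpha\le1$. Then $p^*\le u$ if, for every~$i$,
\[
   u_i>0,\qquad u_i\ge q_\alpha(z_i) \quad\text{and}\quad S_i(u)\le u_i\{\rho(z_i)+(1-\alpha)\rho_0\}.
\]

{\rm(ii)} We have $p^*\ge u$ if, for every~$i$ with $u_i>0$, there is a $\gamma\ge1$, which may depend on~$i$, such that
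\[
   u_i\le q_\gamma(z_i) \quad\text{and}\quad S_i(u)\ge u_i\{\rho(z_i)-(\gamma-1)\rho_0\}.
\]
\end{lemma}

\begin{proof}
(i) Choose $i$ to maximize $p_i^*/u_i$, and write $s:=p_i^*$. We may suppose that $s>0$. Since $p^*\le(s/u_i)u$, we have $S_i(p^*)\le s\{\rho(z_i)+(1-\alpha)\rho_0\}$. As $L_f\rho_0\le e(z_i)$, it follows from \eqref{equil} that
\[
   e(z_i)s\ \le\ (1-s)f(s\rho(z_i))+(1-\alpha)e(z_i)s.
\]
Lemma~\ref{lem:q}(i) now gives $s\le q_\alpha(z_i)\le u_i$, so that the largest ratio is at most~$1$.

(ii) If $u_i>0$, then, again by Lemma~\ref{lem:q}(i),
\[
   (1-u_i)f(S_i(u))\ \ge\ (1-u_i)f(u_i\rho(z_i))-(\gamma-1)e(z_i)u_i\ \ge\ e(z_i)u_i.
\]
Hence $u\le E_n(u)$, and \eqref{sub} applies.
\end{proof}

We identify a function $h$ on~$\Omega$ with the vector $(h(z_j))_{j=1}^n$, and write
\[
   \bar Sh(z) := \int_\Omega a(y)c(z,y;r)h(y)\sigma(y)\,dy,
\]
so that $\bar S\one=\rho$. The last lemma is a local, one-sided form of Lemma~5.4 of~\cite{BMP}.

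\begin{lemma}\label{lem:conc}
Let $z\in\Omega$ and $0<s\le K$. Let $h$ be a non-random measurable function such that $0\le h\le H$ on $\Omega\cap B_z(r)$, where $H>0$. Then, for either choice of sign,
\[
   \pr\bigl(\pm\{S_i(h)-\bar Sh(z)\}>Hs\rho_0 \bigm| z_i=z\bigr)\ \le\ \eps(s).
\]
\end{lemma}

\begin{proof}
Bernstein's inequality \cite[Theorem 2.7]{McD} states that, if $W$ is a sum of independent centred random variables, each at most~$b$, and if $W$ has variance at most~$V$, then $\pr(W\ge\lambda)\le\exp\{-\lambda^2/(2V+2b\lambda/3)\}$ for $\lambda>0$. Given $z_i=z$, the sum $S_i(h)$ has independent terms in $[0,b]$, where $b:=H\rmax/N$, and has mean $\bar Sh(z)\le H\rmax$. Its variance is therefore at most $V:=bH\rmax$. For $\lambda:=Hs\rho_0\le H\rmax$, we have $2V+2b\lambda/3\le3H^2\rmax^2/N$, and the lemma follows.
\end{proof}

\section{Appendix: Proof of the upper bound}

By Lemma~\ref{lem:conc} with $h=\one$ and a union bound, if $0<s\le K$, then
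\begin{equation}\label{deg}
   S_i(\one)\le\rho(z_i)+s\rho_0 \qquad\text{for all } i,
\end{equation}
with probability at least $1-n\eps(s)$.

For part~(i) of Theorem~\ref{thm:UB}, take $s:=(1-\alpha_1)/4\le K/2$ and $u:=q_{\alpha_1}\vee(1-\alpha_2)$. The function~$u$ is $L$-Lipschitz, and is at least $\eta_\Omega\vee(1-\alpha_2)$. Hence \eqref{U} implies that $u\le(1+2s/K)u(z)$ on $\Omega\cap B_z(r)$. On the event~\eqref{deg}, since $\rho\le K\rho_0$, we thus have
\[
   S_i(u)\ \le\ u(z_i)(1+2s/K)\{\rho(z_i)+s\rho_0\}\ \le\ u(z_i)\{\rho(z_i)+4s\rho_0\}
\]
for all~$i$, and Lemma~\ref{lem:comp}(i) gives $p^*\le u$.

For part~(ii), take $s:=K\wedge\delta$, so that \eqref{deg} gives $L_fS_i(\one)\le e(z_i)$ for all~$i$. If $p_i^*$ is the largest component of~$p^*$, then
\[
   e(z_i)p_i^*\ \le\ (1-p_i^*)L_fS_i(\one)p_i^*\ \le\ (1-p_i^*)e(z_i)p_i^*,
\]
which forces $p_i^*=0$. \qed

\section{Appendix: Proof of the lower bound}

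\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Take the origin to be at~$x$. Lemma~\ref{lem:q}(i), with $s=\eta$ and $\gamma=1$, and inequality~\eqref{qgamma} show that, on~$\Theta$,
\begin{equation}\label{viable}
   \rho\ge\rho_0 \qquad\text{and}\qquad
   q_{\beta'}\ \ge\ q_{1+\eta/2}\ \ge\ \eta-(1-\eta)\eta/2\ =\ (\eta+\eta^2)/2.
\end{equation}
In particular, $K\ge1$. Hence \eqref{L1} gives $2mr\le\eta^2/4$, and \eqref{L2} gives $0<r\le\kappa t$. Define
\[
   w(y) := \frac mt\,(t^2-\|y\|^2), \qquad
   u := \begin{cases} q_{\beta'}\wedge w &\text{on }\Theta,\\ 0 &\text{on }\re^d\setminus\Theta.\end{cases}
\]
Since $w(y)\ge m(t-\|y\|)$ on~$\Theta$, it is enough to show that $p^*\ge u$ with the stated probability. By~\eqref{L1}, $u$ is $2m$-Lipschitz on~$\Theta$. It vanishes on~$\partial\Theta$, and so it is $2m$-Lipschitz on~$\re^d$.

Fix $i$, and condition on $z_i=z\in\Theta$. We show that the condition of Lemma~\ref{lem:comp}(ii) fails at~$i$ with probability at most $\eps((\beta-1)\wedge(\kappa\eta/8))$. Integrating over~$z$ and summing over~$i$ then proves the theorem.

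\medskip
{\bf L1.} Suppose that $u(z)\ge\eta/2$. By~\eqref{L1}, $u\ge\{1-(\beta'-\beta)/K\}u(z)\ge0$ on~$B_z(r)$. By Lemma~\ref{lem:conc}, $S_i(\one)\ge\rho(z)-(\beta-1)\rho_0$, except with probability at most $\eps(\beta-1)$. In that case,
\[
   S_i(u)\ \ge\ u(z)\Bigl\{1-\frac{\beta'-\beta}{K}\Bigr\}\{\rho(z)-(\beta-1)\rho_0\}
   \ \ge\ u(z)\{\rho(z)-(\beta'-1)\rho_0\}.
\]
As $u(z)\le q_{\beta'}(z)$, the condition holds with $\gamma=\beta'$.

\medskip
{\bf L2.} Suppose that $u(z)<\eta/2$. On $\Theta\cap B_z(r)$, we then have $u<\eta/2+\eta^2/4<q_{\beta'}$, by~\eqref{viable}. Hence $u=w^+$ throughout~$B_z(r)$.

Let $\xi$ be a random vector with density $c_z(\|\cdot\|)/I$, where $I\le\cmax v_d$ is the normalizing constant. For any unit vector~$\nu$, the integral of $\langle\nu,\cdot\rangle^+$ over the unit sphere is~$v_{d-1}$, and $v_d\le2v_{d-1}$. Polar coordinates thus give
\[
   \ex\langle\nu,\xi\rangle^+ = \frac{v_{d-1}}{I}\int_0^1c_z(\lambda)\lambda^d\,d\lambda\ \ge\ \kappa.
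\]
Since $\|\xi\|\le1$, expanding the square in~$w$ yields
\[
   w(z+r\xi)\ \ge\ u(z)+Y-\frac{mr^2}{t}, \qquad Y:=-\frac{2mr}{t}\langle z,\xi\rangle,
\]
where $Y$ is symmetric. If $\|z\|\ge t/2$, then $\ex Y^+\ge\kappa mr$; if not, then $u(z)\ge3mt/4\ge\kappa mr$. In either case, writing $M:=u(z)\vee\kappa mr$, it follows from \eqref{key} that
\begin{equation}\label{mean}
   \ex u(z+r\xi)\ \ge\ M-\frac{mr^2}{t}\ \ge\ M\Bigl(1-\frac{r}{\kappa t}\Bigr)\ \ge\ 0.
\end{equation}

Now let $b$ be the minimum of $a\sigma$ on $\Omega\cap B_z(r)$. On this set, $a\sigma$ exceeds~$b$ by at most $2r(\amax L_\sigma+\smax L_a)$, so that $\rho(z)\le bI+2C_3r$. As $u$ is non-negative and vanishes outside~$\Omega$, we obtain from \eqref{mean} and~\eqref{L2}, using $2\le1/\kappa$, that
\[
   \bar Su(z)\ \ge\ bI\,\ex u(z+r\xi)
   \ \ge\ M\Bigl\{\rho(z)-2C_3r-\frac{\rmax r}{\kappa t}\Bigr\}
   \ \ge\ M\{\rho(z)-\eta\rho_0/8\}.
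\]
On $B_z(r)$, we have $u\le u(z)+2mr\le3M/\kappa$. Lemma~\ref{lem:conc}, with $H=3M/\kappa$ and $s=\kappa\eta/8$, therefore shows that, except with probability at most $\eps(\kappa\eta/8)$,
\[
   S_i(u)\ \ge\ M\{\rho(z)-\eta\rho_0/2\}\ \ge\ u(z)\{\rho(z)-\eta\rho_0/2\};
\]
the last step uses $\rho(z)\ge\rho_0$. As $u(z)<\eta/2\le q_{1+\eta/2}(z)$ by~\eqref{viable}, the condition holds with $\gamma=1+\eta/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\|z_i-x\|\le t-m^{-1}$, then $q_{\alpha_1}(z_i)\ge\eta\ge1-\alpha_2$ and $m(t-\|z_i-x\|)\ge1$. When the events in both theorems occur, $p_i^*$ therefore lies in the interval $[q_{\beta'}(z_i),q_{\alpha_1}(z_i)]$. By~\eqref{qgamma}, this interval contains $q_1(z_i)$, and has length at most $(\beta'-\alpha_1)/\alpha_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP15} A.D. Barbour, R. McVinish and P.K. Pollett (2015). Connecting deterministic and stochastic metapopulation models. \emph{J. Math. Biol.} {\bf 71}, 1481--1504.

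\bibitem{BMP} A.D. Barbour, R. McVinish and P.K. Pollett (2018). Local approximation of a metapopulation's equilibrium. \emph{J. Math. Biol.} {\bf 77}, 765--793. arXiv:1710.10395.

\bibitem{BCV} H. Berestycki, J. Coville and H.-H. Vo (2016). Persistence criteria for populations with non-local dispersion. \emph{J. Math. Biol.} {\bf 72}, 1693--1745. arXiv:1406.6346.

\bibitem{Brasseur} J. Brasseur (2019). On the role of the range of dispersal in a nonlocal Fisher-KPP equation: an asymptotic analysis. arXiv:1911.13138.

\bibitem{GM} N. Garc\'ia Trillos and R. Murray (2019). A maximum principle argument for the uniform convergence of graph Laplacian regressors. arXiv:1901.10089.

\bibitem{HG} I. Hanski and M. Gyllenberg (1997). Uniting two general patterns in the distribution of species. \emph{Science} {\bf 275}, 397--400.

\bibitem{Kras} M.A. Krasnosel'skii (1964). \emph{Positive Solutions of Operator Equations}. Noordhoff, Groningen.

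\bibitem{Levins} R. Levins (1969). Some demographic and genetic consequences of environmental heterogeneity for biological control. \emph{Bull. Entomol. Soc. Amer.} {\bf 15}, 237--240.

\bibitem{McD} C. McDiarmid (1998). Concentration. In \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, Berlin, 195--248.

\bibitem{OC} O. Ovaskainen and S.J. Cornell (2006). Asymptotically exact analysis of stochastic metapopulation dynamics with explicit spatial structure. \emph{Theor. Popul. Biol.} {\bf 69}, 13--33.

\bibitem{OH} O. Ovaskainen and I. Hanski (2001). Spatially structured metapopulation models: global and local assessment of metapopulation capacity. \emph{Theor. Popul. Biol.} {\bf 60}, 281--302.

\end{thebibliography}

\end{document}
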